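\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\textit{Q.E.D.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\XX}{\mathcal X}
\newcommand{\MM}{\mathcal M}

\begin{document}

\title{Scattering and Particle Creation in the Kerr Bubbles of Nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the classical and quantum scattering theory of the Klein--Gordon field on the five-dimensional Kerr bubbles of nothing. These space-times depend on a parameter $|a|<1$, and $a=0$ is the Witten bubble treated by Bachelot. For every $a$ and every mass $M\geq0$, the scattering operator is a bounded symplectic automorphism of the one-particle space. No infrared cut-off and no arithmetic condition on $a$ is needed. The wave operators of the massive fields are isomorphisms on a space of type $H^{1/2}\times H^{-1/2}$, and we find the exact space that replaces it for the massless fields. The scattering operator is unitarily implementable if and only if $a=0$. For $a\neq0$ we compute the high-frequency spectrum of the created particles.
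\end{abstract}

\maketitle

\section{Introduction}

In 1995, Dowker, Gauntlett, Gibbons and Horowitz \cite{DGGH} showed that the bubble of nothing discovered by Witten \cite{Wi} belongs to a one-parameter family of smooth vacuum space-times. These \emph{Kerr bubbles} arise by double analytic continuation of the five-dimensional rotating black hole, and they describe the decay of a Kaluza--Klein magnetic field. Aharony, Fabinger, Horowitz and Silverstein \cite{AFHS} proposed such bubbles as models for particle creation. They computed this effect for the short-wavelength massless modes of the four-dimensional analogue.

The mathematical study of waves on a bubble begins with Bachelot \cite{B}. His main result (Theorems 9.1--9.5 of \cite{B}) concerns the Witten bubble and its submanifold, the Hawking wormhole. It says that the wave operators are isomorphisms between spaces of type $H^{1/2}\times H^{-1/2}$, and that the scattering operator is unitarily implementable and preserves the Fock vacuum. For massless fields it assumes an infrared cut-off. The proof uses the $SO(3,1)$ symmetry and the transparency of the De Sitter space $dS^3$, for which see also \cite{BMS,LMW}. The rotating bubble is one of the open problems listed in \cite{B}. Recently Gautam \cite{Ga} obtained pointwise estimates, radiation fields and semilinear global existence, again on the Witten bubble. We know of no earlier scattering theory for the other members of the family. Here we construct one for the whole family, with no cut-off, and we show that the Witten bubble is its only transparent member.

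The geometrical setting is as follows. Let $-1<a<1$ and $\mu=1-a^2$. The manifold is $\MM=dS^3\times\RR^2$, with polar coordinates $(x,\psi)$ on $\RR^2$. On $dS^3\subset\RR^{1+3}$ we choose a rotation $\partial_\varphi$, whose orbits have radius $s$, and the boost $\partial_\eta$ that commutes with it. The dual metric is
\begin{equation}\label{metric}
\varrho^2g^{-1}=g_{dS^3}^{-1}-\partial_x^2-\frac{\partial_\psi^2}{\sinh^2x}-\frac{a^2\partial_\eta^2}{\cosh^2x}-(\varrho^2+\mu)K^2,
\end{equation}
where
\[
\varrho^2=\sinh^2x+\mu+a^2s^2,\qquad K=\mu^{-1}(\partial_\psi-a\partial_\varphi).
\]
A field of mass $M$ has the effective mass $\kappa=(M^2-K^2)^{1/2}$. Its incoming and outgoing amplitudes are read on the spacelike hypersurfaces $\{s=\mathrm{const}\}$ as $s\to\infty$, in the past and in the future.

We now describe the contents and the results. Section 2 proves that the bubbles are globally hyperbolic. In Section 3 we separate the variables, as was done for the black hole in \cite{FS}. The separation constant is written $1+\nu^2$. When $a\neq0$ the spherical harmonics are not available, and the radial operator depends on the boost frequency $\omega$. Section 4 establishes the completeness of the modes of this two-parameter problem and continues them across the Killing horizon.

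The time dependence of the modes is governed by an equation of confluent Heun type, studied in Section 5. We do not solve it. An exact identity expresses its connection coefficients through the trace $T$ of a monodromy matrix, and the radial eigenvalue problem forces $|T|\geq2\cosh\nu$, uniformly in all the parameters. If $M=0$ and $a$ is irrational, the effective masses accumulate at zero. These small divisors are handled by a separate argument.

The main results are Theorems \ref{classical} and \ref{quantum} in Section 6. For every $|a|<1$ and $M\geq0$:
\begin{itemize}
\item the wave operators of the massive fields are isomorphisms on a space of type $H^{1/2}\times H^{-1/2}$;
\item for the massless fields this fails, and we determine the exact domain of the wave operators and the norm for which they are unitary;
\item the scattering operator $S$ is a bounded symplectic automorphism of the whole one-particle space;
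\item $S$ is unitarily implementable if and only if $a=0$.
\end{itemize}
For $a\neq0$ no massless particle is created, while the mean number of particles in the $j$-th massive radial mode is
\[
4e^{-2\pi\nu_j}\left[\sin^2(2\nu_j\log|a|)+o(1)\right],\qquad j\to\infty .
\]
Section 7 checks that for $a=0$ our operators are those of \cite{B}. It also removes the cut-off for the Hawking wormhole.

\section{The Kerr bubbles}

We reverse the signature of the metric (3.24) of \cite{DGGH} and scale the radius of the bubble to $1$. With $\varrho^2=r^2-a^2\cos^2\theta$, this Ricci-flat metric reads
\[
r^2\cos^2\theta\,d\eta^2-\varrho^2\Big(\frac{dr^2}{r^2-1}+d\theta^2\Big)-d\chi^2-(r^2-a^2)\sin^2\theta\,d\phi^2+\frac{\mu}{\varrho^2}(d\chi+a\sin^2\theta\,d\phi)^2 .
\]
Put $r=\cosh x$, $s=\sin\theta$, $\chi=\mu\psi$ and $\phi=\varphi+a\psi$, where $\varphi$ and $\psi$ have period $2\pi$. Then $\partial_\chi=K$, and the $(\chi,\phi)$ planes have the orthonormal frame
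\[
\frac{\partial_\psi+\sinh^2x\,K}{\varrho\sinh x},\qquad\frac{\partial_\varphi-as^2K}{\varrho s}.
\]
This gives \eqref{metric} over a static patch of $dS^3$. The volume form is
\begin{equation}\label{vol}
\mu\varrho^2\sinh x\cosh x\;dx\,d\psi\,d\mathrm{vol}_{dS^3}.
\end{equation}

We realize $dS^3$ as $\{X_1^2+X_2^2+X_3^2-X_0^2=1\}$, with
\[
X_0=\sinh t,\qquad X_3=\cosh t\cos\vartheta,\qquad X_1+iX_2=se^{i\varphi},\qquad s=\cosh t\sin\vartheta,
\]
and we set
\[
U=X_0-X_3,\qquad V=X_0+X_3,\qquad Z=1-s^2=-UV,\qquad\eta=\tfrac12\log|V/U| .
\]
The vector field $\partial_\eta=V\partial_V-U\partial_U$ is analytic on $dS^3$, so \eqref{metric} makes sense on all of $\MM$. The horizon $\{UV=0\}$ cuts $\MM$ into four wedges:
\[
\MM_{out}=\{U,V>0\},\quad\MM_{in}=\{U,V<0\},\quad\MM_R=\{U<0<V\},\quad\MM_L=\{V<0<U\}.
\]
In the first two we have $s>1$, and the level sets of $s$ are spacelike. The last two are static.

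\begin{Proposition}
Formula \eqref{metric} defines an analytic, Ricci-flat, globally hyperbolic metric on $\MM$. The level sets of $t$ are spacelike Cauchy hypersurfaces. For $a=0$ it is the Witten metric.
\end{Proposition}

\begin{proof}
The tensor $\partial_x^2+\sinh^{-2}x\,\partial_\psi^2$ is the dual metric of the hyperbolic plane, so \eqref{metric} is analytic. It is negative definite on the covectors that annihilate $\partial_t$. Since $\partial_\eta t=\cos\vartheta$, we have $\varrho^2g^{-1}(dt,dt)\geq\mu$. Thus $g$ is Lorentzian, and Ricci-flatness and \eqref{vol} hold everywhere by analyticity.

The covectors $dt\pm\sqrt\mu\,d\log\cosh x$ are timelike. Hence a causal curve stays in a compact set as long as $t$ is bounded. On this set its Riemannian length is bounded by a multiple of the variation of $t$. If $t$ had a finite limit, the curve would therefore have an endpoint. So $t$ takes each real value once on every inextendible causal curve. Finally, for $a=0$ we find $g=\cosh^2x\,(g_{dS^3}-dx^2)-\tanh^2x\,d\psi^2$.
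\end{proof}

\section{Klein--Gordon fields on the Kerr bubbles}

We call \emph{sector} $(n,m)\in\ZZ^2$ the space of functions proportional to $e^{in\psi+im\varphi}$. On it we put
\begin{equation}\label{kb}
k=\frac{n-am}{\mu},\qquad\kappa=\sqrt{M^2+k^2},\qquad b=|a|\kappa .
\end{equation}
The sector is \emph{massive} if $\kappa>0$ and \emph{massless} if $\kappa=0$. The indices $\perp$ and $0$ denote the massive and the massless part of a function space.

By \eqref{metric} and \eqref{vol}, the equation $\square_gu+M^2u=0$ becomes, in each sector,
\begin{equation}\label{KG}
\left(\square_{dS^3}+b^2s^2+L\right)u=0 .
\end{equation}
Here $L=L(-i\partial_\eta)$, with
\begin{equation}\label{L}
L(\omega)=-\frac1{\sinh2x}\partial_x\sinh2x\,\partial_x+\frac{n^2}{\sinh^2x}+\frac{a^2\omega^2}{\cosh^2x}+\kappa^2(\sinh^2x+\mu)+\mu k^2 .
\end{equation}
With $D=U\partial_U+V\partial_V$, we have for $s>0$
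\begin{equation}\label{box}
\square_{dS^3}=\frac1s\partial_s\,s(s^2-1)\partial_s-\frac{\partial_\eta^2}{s^2-1}+\frac{m^2}{s^2}=4\partial_U\partial_V+D^2+2D+\frac{m^2}{s^2}.
\end{equation}

The radial space and the one-particle space are
\begin{equation}\label{spaces}
\kk=L^2\big((0,\infty),\sinh x\cosh x\,dx\big),\qquad\hh=L^2(\RR_\eta\times S^1_\varphi\times S^1_\psi;\kk).
\end{equation}
We define $L(\omega)$ on $\kk$ as the Friedrichs extension from $C_0^\infty(0,\infty)$. After a Fourier transform in $\eta$, $L$ is the direct integral of these operators on $\hh$.

The expression for $L$ is the Laplacian of a complete weighted manifold plus a nonnegative potential. The manifold is $\RR_\eta\times\RR^2$ if $a\ne0$ and $\RR^2$ if $a=0$, and in both cases $\{x=0\}$ has zero capacity. So the smooth compactly supported functions of a sector form a core of $L$, and $L$ acts as the differential operator across $x=0$.

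\begin{Lemma}\label{radial}
We have $L\geq1$. The operator $\nu:=(L-1)^{1/2}$ is injective, and
\begin{equation}\label{hardy}
\|h/\cosh x\|\leq\|\nu h\| .
\end{equation}
If $\kappa=0$, the spectrum of $L(\omega)$ is $[1,\infty)$. If $\kappa>0$ it is discrete, and each eigenvalue $1+\nu^2$ satisfies
\begin{equation}\label{gap}
\nu^2\geq2\sqrt\mu\,\kappa\sqrt{1+n^2+a^2\omega^2}.
\end{equation}
If $b>0$, then for each eigenvalue there is $Z_0>1$ such that
\begin{equation}\label{key}
\nu^2\geq\frac{1+\omega^2}{Z_0}+\frac{m^2}{Z_0-1}+b^2(Z_0-1).
\end{equation}
\end{Lemma}

\begin{proof}
The first term of \eqref{L} multiplies the positive function $1/\cosh x$ by $1+\cosh^{-2}x$. The ground state representation gives, in the sense of forms,
\[
L(\omega)-1\geq\mathcal V(x):=\frac{1+a^2\omega^2}{\cosh^2x}+\frac{n^2}{\sinh^2x}+\kappa^2(\sinh^2x+\mu)+\mu k^2 .
\]
This proves \eqref{hardy}. It also proves \eqref{gap}, because $\sinh^2x+\mu\geq\mu\cosh^2x$. The nature of the spectrum follows from the Liouville normal form, whose potential tends to $1$ if $\kappa=0$ and to $+\infty$ if $\kappa>0$.

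Testing the inequality on an eigenfunction, we find $x_0>0$ with $\mathcal V(x_0)\leq\nu^2$. Take $Z_0=a^{-2}\cosh^2x_0$, so that $a^2(Z_0-1)=\sinh^2x_0+\mu$. The first and third terms of \eqref{key} are at most the first and third terms of $\mathcal V(x_0)$. For the second one, the Cauchy--Schwarz inequality gives
\[
\frac{m^2}{Z_0-1}=\frac{(n-\mu k)^2}{\sinh^2x_0+\mu}\leq\frac{n^2}{\sinh^2x_0}+\mu k^2 .\qedhere
\]
\end{proof}

A \emph{mode} is a quadruple $(n,m,\omega,\nu)$ with $\omega\neq0$, $\nu>0$ and $1+\nu^2$ in the spectrum of $L(\omega)$. Borel functions of the mode act on $\hh$ by the spectral theorem.

In a given sector, let $\hh_-$ be the completion of $\hh$ for the norm $\|\min(1,\nu)h\|$. By \eqref{hardy} it maps continuously into $L^2_{loc}$. This map is injective. Indeed, for a test function $h'$ we have
\[
\langle h,(L-1)h'\rangle=\langle\min(1,\nu)h,\max(\nu,\nu^2)h'\rangle,
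\]
and the vectors $\max(\nu,\nu^2)h'$ are dense.

The Cauchy data $(u_0,u_1)=(u,\partial_tu)$ are given on $\Sigma=\{t=0\}=S^2\times\RR^2$. On $L^2(S^2\times S^1_\psi;\kk)$ we introduce $\mathcal N=-\Delta_{S^2}+L(0)\geq1$, and we define
\begin{equation}\label{X}
\|h\|_{X^{\pm1/2}}=\|\mathcal N^{\pm1/4}h\|,\qquad\XX=X^{1/2}\times X^{-1/2}.
\end{equation}
For $a=0$ these norms are equivalent to those of \cite[Section 9]{B}. The space $\XX$ embeds continuously in the distributions on $\Sigma$. By global hyperbolicity, each element of $\XX$ is the Cauchy datum of a unique distribution solution, which depends continuously on it. We identify a solution with its data.

\section{Spectral representations}

On a mode, \eqref{KG} reduces to
\begin{equation}\label{E}
\frac1s\big(s(s^2-1)F'\big)'+\Big[\frac{\omega^2}{s^2-1}+\frac{m^2}{s^2}+b^2s^2+1+\nu^2\Big]F=0 .
\end{equation}
Let $G$ be a solution that behaves like a positive multiple of $s^{|m|}$ at $0$. It is real on $(-1,1)$ and holomorphic off the two real half-lines $|s|\geq1$, and $G(-s)=(-1)^mG(s)$. For $0<s<1$ the Frobenius method gives
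\[
G=AZ^{i\omega/2}Y(Z)+\bar AZ^{-i\omega/2}\,\overline{Y(Z)},
\]
where $A\neq0$, $Y$ is holomorphic in $|Z|<1$ and $Y(0)=1$. We normalize $G$ by
\begin{equation}\label{normG}
4\omega\sinh(\pi\omega)|A|^2=1 .
\end{equation}
Then $G$ is even in $\omega$ and in $m$. For $s>1$ we put $G_+(s)=G(s+i0)$.

We begin with a static wedge, in a fixed sector. Let $s=\tanh\xi$, so that $Z=\cosh^{-2}\xi$. On $L^2((0,\infty),s\,d\xi)$ consider the Friedrichs extension of
\[
P_\lambda=-\frac1s\partial_\xi\,s\,\partial_\xi+Z\Big(\frac{m^2}{s^2}+b^2s^2+\lambda\Big).
\]
Equation \eqref{KG}, multiplied by $Z$, reads
\[
W\partial_\eta^2u+P_{L(0)}u=0,\qquad W=1-\frac{a^2Z}{\cosh^2x}\in[\mu,1].
\]
The operator $\mathcal A=W^{-1}P_{L(0)}$ is self-adjoint on the space $\mathcal H=L^2(s\,d\xi;\kk)$ with the product $\langle W\cdot,\cdot\rangle$. It is positive and injective, because $P_{L(0)}\geq Z$. By \eqref{normG}, the function
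\[
\Phi(\omega,\lambda;\xi)=\Big(\frac2\pi\,\omega\sinh\pi\omega\Big)^{1/2}G,\qquad\lambda=1+\nu^2,
\]
is the regular solution of $P_\lambda\Phi=\omega^2\Phi$ that has amplitude $\sqrt{2/\pi}$ at $\xi=\infty$.

\begin{Proposition}\label{complete}
The map defined on $C_0^\infty((0,\infty)^2)$ by
\[
\mathcal Fh(\omega)=\int_0^\infty\Phi(\omega,L(\omega);\xi)\,(Wh)(\xi)\,s\,d\xi
\]
extends to a unitary operator from $\mathcal H$ onto $L^2((0,\infty)_\omega;\kk)$, and it carries $\mathcal A$ to $\omega^2$.
\end{Proposition}

\begin{proof}
Norms and products without index are those of the unweighted spaces. Fix a compact interval $I\subset(0,\infty)$ and $\xi_0\geq1$. We first prove that
\begin{equation}\label{LAP}
\|Z(P_\lambda-E-i\epsilon)^{-1}F\|\leq C\|F\|\qquad\text{if }\operatorname{supp}F\subset(0,\xi_0],
\end{equation}
uniformly for $\lambda\geq1$, $E\in I$ and small $\epsilon>0$.

The Green kernel is built from the regular solution and from the Jost solution $j$, which behaves like a multiple of $e^{i\sqrt{E+i\epsilon}\,\xi}$. Their Wronskian does not vanish at $\epsilon=0$, since the first solution is real and $\Im(j'\bar j)\neq0$. The kernel has at most a logarithmic singularity at the origin and is bounded elsewhere. This gives \eqref{LAP} for bounded $\lambda$.

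For large $\lambda$, define $\xi_*\geq\xi_0$ by $\lambda Z(\xi_*)=1+\max I$. On $[\xi_*,\infty)$ the coefficients of $P_\lambda+\partial_\xi^2$ are $O(e^{-2(\xi-\xi_*)})$, uniformly in $\lambda$. Normalize $j\sim e^{i\sqrt{E+i\epsilon}(\xi-\xi_*)}$. By the Volterra equation, $j$ and $j'$ are uniformly bounded on $[\xi_*,\infty)$, and their values at $\xi_*$ are equicontinuous in $\epsilon$. For $\epsilon=0$ we have $s\Im(j'\bar j)=\sqrt E$. Hence $|j|\geq c$ and $\Im(j'/j)\geq c$ at $\xi_*$, for some $c>0$ and all small $\epsilon$.

The function $w=(P_\lambda-E-i\epsilon)^{-1}F$ is proportional to $j$ beyond $\xi_*$, so
\[
\int_0^{\xi_*}\Big(|w'|^2+\Big[Z\Big(\frac{m^2}{s^2}+b^2s^2+\lambda\Big)-E-i\epsilon\Big]|w|^2\Big)s\,d\xi-\Big(s\frac{j'}j|w|^2\Big)(\xi_*)=\langle F,w\rangle .
\]
The imaginary part bounds $|w(\xi_*)|^2$ by $C|\langle F,w\rangle|$. The bracket has real part at least $1$, so $\int_0^{\xi_*}|w|^2s\,d\xi$ obeys the same bound. Both quantities are therefore at most $C\|F\|^2$, and \eqref{LAP} follows.

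Now take $h\in C_0^\infty$, $F=Wh$ and $E=\omega^2$. Put
\[
R=(P_{L(0)}-(E+i\epsilon)W)^{-1},\qquad R_0=(P_{L(\omega)}-E-i\epsilon)^{-1}.
\]
Since $P_{L(\omega)}=P_{L(0)}+E(1-W)$, we have $R-R_0=-i\epsilon R(1-W)R_0$. Diagonalizing $L(\omega)$ and using \eqref{LAP}, we get $\|(1-W)R_0F\|\leq C$. Also $R^*F=(\mathcal A-E+i\epsilon)^{-1}h$, so $\int\|R^*F\|^2dE\leq C/\epsilon$. Therefore
\[
\int_I|\langle(R-R_0)F,F\rangle|\,dE=O(\sqrt\epsilon).
\]
The one-dimensional Green kernel and dominated convergence in $\lambda$ show that $\pi^{-1}\Im\langle R_0F,F\rangle$ tends boundedly to $(2\omega)^{-1}\|\mathcal Fh(\omega)\|^2$. Stone's formula then gives
\[
\|\mathbf 1_I(\mathcal A)h\|_{\mathcal H}^2=\int_{\omega^2\in I}\|\mathcal Fh(\omega)\|^2d\omega .
\]
So $\mathcal F$ is an isometry that intertwines $\mathcal A$ and $\omega^2$.

Suppose that $p$ is orthogonal to the range of $\mathcal F$. Then so is every $\mathbf 1_I(\omega^2)p$. Using a countable dense set of $h$, we find that $\Phi(\omega,L(\omega);\cdot)p(\omega)=0$ for almost every $\omega$. No function $\Phi(\omega,\lambda;\cdot)$ vanishes identically, so $p=0$.
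\end{proof}

The equator $\{X_3=0\}$ divides $\Sigma$ into two copies, $R$ and $L$, of the static slice. On $\Sigma$ we have $Z=X_3^2$ and $\partial_\eta=X_3\partial_t$. For data that are smooth and compactly supported in $(\xi,x)$ on each copy, we put
\[
p_\pm=\mathcal F\,\frac{u_0^R\pm u_0^L}{\sqrt2},\qquad q_\pm=\mathcal F\sqrt Z\,\frac{u_1^R\pm u_1^L}{\sqrt2},\qquad\Lambda_\pm=\omega\Big(\tanh\frac{\pi\omega}2\Big)^{\pm1}.
\]
We define $c=(c_+,c_-)$, as a function of the frequency, by the following formulas for $\omega>0$:
\begin{equation}\label{c}
\begin{aligned}
(c_++c_-)(\pm\omega)&=\Lambda_+^{1/2}p_+\mp i\Lambda_-^{-1/2}q_-,\\
(c_+-c_-)(\pm\omega)&=-i\Lambda_+^{-1/2}q_+\pm\Lambda_-^{1/2}p_- .
\end{aligned}
\end{equation}
This is the doubled thermal one-particle structure of Kay \cite{Kay}. The next proof uses its Euclidean description, as in the construction of the Hartle--Hawking state in \cite{Ge}.

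\begin{Proposition}\label{norm}
The map $u\mapsto c$ extends to an isomorphism from $\XX$ onto $\hh^2$, with bounds that depend only on $a$. Moreover
\begin{equation}\label{charge}
\|c_+\|^2-\|c_-\|^2=2\Im\langle Wu_1,u_0\rangle .
\end{equation}
\end{Proposition}

\begin{proof}
From \eqref{c} we get
\[
\|c\|^2=\sum_\pm\big(\|\Lambda_\pm^{1/2}p_\pm\|^2+\|\Lambda_\pm^{-1/2}q_\pm\|^2\big),\qquad\|c_+\|^2-\|c_-\|^2=2\Im\sum_\pm\langle q_\pm,p_\pm\rangle .
\]
The area element of $S^2$ is $\sqrt Z\,s\,d\xi\,d\varphi$. Hence $\sum_\pm\langle q_\pm,p_\pm\rangle=\langle Wu_1,u_0\rangle$, which gives \eqref{charge}.

Parametrize the hemisphere $S^3_+$ by $(se^{i\varphi},\sqrt Ze^{i\gamma})$, $0\leq\gamma\leq\pi$. Its boundary is $S^2$. Consider the two forms
\[
\mathcal E(v)=\int_0^\pi\big(\|\partial_\gamma v\|_{\mathcal H}^2+\|\mathcal A^{1/2}v\|_{\mathcal H}^2\big)d\gamma,\qquad
\mathcal E_0(v)=\int_{S^3_+}\big(\|\nabla v\|_\kk^2+\|L(0)^{1/2}v\|_\kk^2\big),
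\]
where the angular factor of the sector is normalized in $L^2$. The second form is obtained from the first by replacing $W$ with $1$ and deleting $b^2s^2$. Since $b^2s^2\leq a^2L(0)/\mu$, we have
\[
\mu\,\mathcal E_0\leq\mathcal E\leq\mu^{-1}\mathcal E_0 .
\]
The sets $\{s=0\}$ and $\{s=1\}$ have codimension two. Logarithmic cut-offs therefore show that the smooth functions compactly supported in $(\xi,x)$ are dense for both forms, with or without Dirichlet conditions.

We minimize over those $v$ that have the boundary value $u_0$. By Proposition \ref{complete}, the problem for $\mathcal E$ reduces to $v''=\omega^2v$ on $[0,\pi]$, and the infimum is $\sum_\pm\|\Lambda_\pm^{1/2}p_\pm\|^2$. For $\mathcal E_0$ we diagonalize $L(0)$ and use the trace theorem
\[
\inf\int_{S^3_+}\big(|\nabla v|^2+\lambda|v|^2\big)\simeq\|(\lambda-\Delta_{S^2})^{1/4}u_0\|^2,
\]
which is uniform in $\lambda\geq1$. The infimum is thus equivalent to $\|u_0\|^2_{X^{1/2}}$. The map $u_0\mapsto(\Lambda_\pm^{1/2}p_\pm)$ has dense range, so it extends to an isomorphism on $X^{1/2}$.

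By duality, $Wu_1\mapsto(\Lambda_\pm^{-1/2}q_\pm)$ is an isomorphism on $X^{-1/2}$. The functions $W^{\pm1}$ are independent of $\varphi,\psi$ and are bounded with their derivatives. They act boundedly on $L^2$ and on $D(\mathcal N^{1/2})$, hence on $X^{\pm1/2}$. No constant depends on the sector.
\end{proof}

Following Unruh \cite{Un}, we define global modes $e^{i\omega\eta}\mathcal G^\pm(s)$ by the table
\begin{equation}\label{table}
\begin{array}{c|cccc}
&\MM_R&\MM_L&\MM_{out}&\MM_{in}\\\hline
\mathcal G^+&e^{\pi\omega/2}G&e^{-\pi\omega/2}G&G_+&\overline{G_+}\\
\mathcal G^-&e^{-\pi\omega/2}G&e^{\pi\omega/2}G&\overline{G_+}&G_+
\end{array}
\end{equation}
We call $c$ a \emph{packet} if it lies in finitely many sectors and $c_\pm(\omega)=\chi(L(\omega))h_\pm(\omega)$, where $\chi\in C_0^\infty(1,\infty)$ and $h_\pm\in C_0^\infty(\RR\setminus\{0\};\kk)$. The packets are dense in $\hh^2$.

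\begin{Theorem}\label{global}
If $c$ is a packet, the corresponding solution $u\in\XX$ is given on the whole of $\MM$ by
\begin{equation}\label{rep}
u=\frac1{\sqrt{2\pi}}\int_\RR e^{i\omega\eta}\big(\mathcal G^+c_+(\omega)+\mathcal G^-c_-(\omega)\big)\,d\omega .
\end{equation}
\end{Theorem}

\begin{proof}
The integral solves \eqref{KG} in each open wedge. For $|Z|<1$ the four columns of \eqref{table} are described by one formula:
\[
e^{i\omega\eta}\mathcal G^\pm=Ae^{\pm\pi\omega/2}(V\pm i0)^{i\omega}Y(Z)+\bar Ae^{\mp\pi\omega/2}(U\pm i0)^{-i\omega}\,\overline{Y(Z)} .
\]
Let $u'$ be the contribution of the first term to \eqref{rep}. The second term is treated in the same way.

The operator $L(\omega)-L(0)$ is bounded and polynomial in $\omega$. By Fourier inversion and Duhamel's formula, a smooth compactly supported function of $(\omega,L(\omega))$ is then smooth in $\omega$ in operator norm. So on each side of $V=0$, $u'$ is a Schwartz function of $\log|V|$, smooth in $Z$, with values in $D(L(0))$. In particular $u'$ is a smooth function of $U$ with values in $W^{1,1}_{loc}(\RR_V)$.

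By \eqref{box}, the left side of \eqref{KG} applied to $u'$ is locally integrable. It vanishes off the horizon, hence everywhere. The same regularity shows that the Cauchy data of \eqref{rep} are locally integrable functions. They can therefore be computed in $\MM_R$ and $\MM_L$. With $c_R=e^{\pi\omega/2}c_++e^{-\pi\omega/2}c_-$ we obtain
\[
\mathcal Fu_0^R=\frac{c_R(\omega)+c_R(-\omega)}{2\sqrt{\omega\sinh\pi\omega}},\qquad
\mathcal F\sqrt Zu_1^R=i\omega\,\frac{c_R(\omega)-c_R(-\omega)}{2\sqrt{\omega\sinh\pi\omega}}.
\]
The same formulas hold for $u_0^L$ and $-u_1^L$, with $c_+$ and $c_-$ exchanged. Together they are equivalent to \eqref{c}.

So these data agree, away from the equator, with the element of $\XX$ given by Proposition \ref{norm}. The logarithmic cut-offs of a test function converge to it both in $X^{1/2}$ and boundedly almost everywhere. Hence the two agree as distributions on $\Sigma$.
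\end{proof}

\section{Asymptotics}

We now study \eqref{E} as $s\to\infty$, for arbitrary $m\in\ZZ$, $\omega\neq0$, $b\geq0$ and $\nu>0$. The free behaviour is
\begin{equation}\label{f0}
f_0(s)=(2b)^{-1/2}s^{-3/2}e^{ibs}\quad\text{if }b>0,\qquad f_0(s)=(2\nu)^{-1/2}s^{-1+i\nu}\quad\text{if }b=0 .
\end{equation}
Infinity is a regular singular point if $b=0$, and an irregular one of rank one if $b>0$. In both cases there is a unique solution $f$ with $f/f_0\to1$, and this asymptotic relation persists for $0\leq\arg s\leq\pi$ \cite[Chapters 5 and 7]{Ol}.

With $s=\cosh\tau$ and $w=(\sinh\tau\cosh\tau)^{1/2}F$, equation \eqref{E} becomes
\begin{equation}\label{Q}
w''+Qw=0,\qquad Q=\nu^2+\frac{\omega^2}{\sinh^2\tau}+\frac{m^2}{\cosh^2\tau}+\frac1{\sinh^22\tau}+b^2\cosh^2\tau .
\end{equation}
We use the Liouville--Green theorem \cite[Chapter 6, Theorem 2.2]{Ol}. It provides a solution $Q^{-1/4}e^{i\int\sqrt Q}(1+\varepsilon)$, where $|\varepsilon|$ and $Q^{-1/2}|\varepsilon'|$ are at most $\exp\big(\int_\tau^\infty|Q^{-1/4}(Q^{-1/4})''|\big)-1$. For $\tau\geq1$ we have $|Q'|+|Q''|\leq CQ$ with an absolute constant. So, if $b>0$, the solution $f$ corresponds to
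\begin{equation}\label{LG}
w_f=(4Q)^{-1/4}e^{i\Psi}(1+\varepsilon),\qquad|\varepsilon|,\ Q^{-1/2}|\varepsilon'|\leq\exp\Big(C\int_\tau^\infty Q^{-1/2}\Big)-1,
\end{equation}
where $\Psi'=\sqrt Q$ and $\Psi-b\cosh\tau\to0$.

\begin{Lemma}\label{jost}
There is an absolute constant $C$ such that $|f(s)|\leq C|f_0(s)|$ for $s\geq2$.
\end{Lemma}

\begin{proof}
If $b=0$, then $Q$ decreases. Hence $|w_f|^2+|w_f'|^2/Q$ increases to its limit $1/\nu$.

If $b>0$, let $\tau_1$ be the least $\tau\geq1$ with $b\cosh\tau\geq1$. For $\tau\geq\tau_1$, \eqref{LG} gives $|w_f|^2\leq CQ^{-1/2}\leq C/(bs)$. Suppose $\tau_1>1$. On $[1,\tau_1]$ the function $Q_1=Q-b^2\cosh^2\tau+1$ decreases, and $|Q-Q_1|\leq1\leq Q_1$. Therefore $H=|w_f|^2+|w_f'|^2/Q_1$ satisfies $H'\geq-H$. Since $H(\tau_1)\leq C$ by \eqref{LG}, we get $|w_f|^2\leq Ce^{\tau_1-\tau}\leq C'/(bs)$.
\end{proof}

We define the connection coefficients $\alpha$ and $\beta$ by
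\begin{equation}\label{ab}
G_+=\alpha f+\beta\bar f .
\end{equation}
Equation \eqref{E} is even in $s$. So continuation from $s>1$ to $-s$ through the upper half-plane defines a linear map $\mathsf M$ on its solutions. We denote its trace by $T$.

Identity \eqref{TQ} below is of the type of Baxter's $TQ$ relation, whose link with Stokes multipliers is due to Dorey and Tateo \cite{DT}. For the relation between $T$ and the Floquet exponent in the case of the Mathieu equation, see \cite{FG}.

\begin{Lemma}\label{connection}
We have $|\alpha|^2-|\beta|^2=1$, $\det\mathsf M=1$ and $T\in\RR$. Moreover
\begin{align}
\beta&=(-1)^{m+1}e^{-\pi\nu}\bar\alpha&&\text{if }b=0,\label{b0}\\
T\beta&=(-1)^m\bar\alpha-i\alpha&&\text{if }b>0.\label{TQ}
\end{align}
\end{Lemma}

\begin{proof}
The flux $2s(s^2-1)\Im(\bar FF')$ is constant on $s>1$, and it equals $1$ for $f$. Near $s=1$ we have
\[
G_+=Ae^{\pi\omega/2}|Z|^{i\omega/2}Y+\bar Ae^{-\pi\omega/2}|Z|^{-i\omega/2}\bar Y .
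\]
The flux of $G_+$ is thus $4\omega\sinh(\pi\omega)|A|^2=1$, which is the first assertion.

Wronskians are multiples of the odd function $1/(s(s^2-1))$, so $\det\mathsf M=1$. Complex conjugation exchanges $\mathsf M$ and $\mathsf M^{-1}$, so $T$ is real. The parity and the reality of $G$ give
\[
\mathsf MG_+=(-1)^m\overline{G_+}.
\]
If $b=0$, then $\mathsf Mf=-e^{-\pi\nu}f$ and $\mathsf M\bar f=-e^{\pi\nu}\bar f$. If $b>0$, then $\mathsf Mf=i\bar f$, and the values of the determinant and the trace force $\mathsf M\bar f=if+T\bar f$. In both cases we compare the coefficients of $\bar f$.
\end{proof}

The next estimate is the point where the radial equation enters.

\begin{Proposition}\label{hill}
For every mode with $b>0$ we have $|T|\geq2\cosh\nu$. Consequently $|\beta|\leq|\alpha|/\cosh\nu$.
\end{Proposition}

\begin{proof}
In the variable $Z$, equation \eqref{E} is
\[
4\big(Z(Z-1)F_Z\big)_Z+\Big[1+\nu^2-\frac{\omega^2}Z-\frac{m^2}{Z-1}-b^2(Z-1)\Big]F=0 .
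\]
Take $Z_0$ from \eqref{key}. On the circle $Z=Z_0e^{i\gamma}$ put $F=Z^{-1/2}w(\gamma)$. Then $4(pw')'=qw$, where
\[
p=1-\frac1Z,\qquad q=\nu^2-\frac{1+\omega^2}Z-\frac{m^2}{Z-1}-b^2(Z-1).
\]
On the whole circle we have $\Re p>0$, and $\Re q\geq0$ by \eqref{key}. On the half-circle $\Re Z\leq0$ we have $\Re q\geq\nu^2$. Also $|p|^2\leq2\Re p$, because $|p-1|<1$.

One turn in $Z$ is a half-turn in $s$, so the monodromy of $w$ has trace $-T$ and determinant $1$. Let $w$ be a Floquet solution with multiplier $\zeta$, and let $J=4\Re(pw'\bar w)$. Then
\[
J'=4\Re p\,|w'|^2+\Re q\,|w|^2\geq0,
\]
and on the left half-circle
\[
J'\geq2|pw'|^2+\nu^2|w|^2\geq\frac\nu{\sqrt2}|J| .
\]
For every $\gamma$ we have $|\zeta|^2J(\gamma)=J(\gamma+2\pi)>J(\gamma)$. So $J$ never vanishes, and integrating $J'/J$ over a period gives
\[
\big|\log|\zeta|\big|\geq\frac{\pi\nu}{2\sqrt2}>\nu .
\]
Since $\zeta+\zeta^{-1}=-T$ is real and $|\zeta|\neq1$, the multiplier $\zeta$ is real. Hence $|T|\geq2\cosh\nu$. The last assertion follows from \eqref{TQ}.
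\end{proof}

If $M=0$ and $a$ is irrational, \eqref{gap} does not keep $\nu$ away from $0$ on the massive modes. To treat this case we compare two equations of the same form. On the half-line $s=i\sinh y$, equation \eqref{E} is
\begin{equation}\label{imag}
-\frac1{\sinh2y}(\sinh2y\,F')'+\Big[\frac{m^2}{\sinh^2y}+\frac{\omega^2}{\cosh^2y}+b^2\sinh^2y\Big]F=(1+\nu^2)F .
\end{equation}
The eigenvalue equation of $L(\omega)$ is also \eqref{imag}, after the substitution
\begin{equation}\label{dual}
(m,\omega,b,\nu)\longmapsto(n,a\omega,\kappa,\tilde\nu),\qquad\tilde\nu^2=\nu^2-\mu(\kappa^2+k^2).
\end{equation}
A tilde will mark the quantities attached to these radial parameters.

\begin{Proposition}\label{uniform}
For each $|a|<1$ and $M\geq0$, the coefficients $\alpha$ and $\beta$ are bounded on the set of massive modes.
\end{Proposition}

\begin{proof}
Otherwise there is a sequence of massive modes along which $|\beta/\alpha|\to1$. By \eqref{b0} and Proposition \ref{hill}, $\nu\to0$. By \eqref{gap}, $\kappa=O(\nu^2)$. This forces $M=0$, $a\neq0$ and $|m|\to\infty$. We shall prove that $\beta/\alpha\to0$, a contradiction.

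Put
\[
N=\sqrt{m^2+\omega^2},\quad\tilde N=\sqrt{n^2+a^2\omega^2},\quad\ell=-\log(bN),\quad\tilde\ell=-\log(\kappa\tilde N).
\]
We have $\big|\tilde N-|a|N\big|\leq\mu\kappa$, and $\kappa\tilde N\to0$ by \eqref{gap}. Hence $\ell\to\infty$, $\ell-\tilde\ell\to0$, and eventually $\ell\leq\log(1/\kappa)$. Also $\tilde\nu/\nu=1+O(\kappa)$. Therefore
\begin{equation}\label{close}
\tilde\nu=\nu+o(\nu),\qquad\tilde\nu\tilde\ell=\nu\ell+o(\nu).
\end{equation}

\emph{A long well.} In \eqref{imag} put $w=(\sinh2y)^{1/2}F$ and $z=y-\log2N$. Then $w''+\nu^2w=\mathcal Uw$, where $\mathcal U$ is the bracket of \eqref{imag} minus $\sinh^{-2}2y$. Both $\mathcal U(z)$ and $\mathcal U(\ell-z)$ are $O(e^{-2z})$ on $[0,\ell/2]$, and both tend to $e^{-2z}$ locally uniformly on $\RR$. The limit equation $w''=e^{-2z}w$ has the Bessel solutions $I_0(e^{-z})$ and $K_0(e^{-z})$. Only the second is bounded as $z\to-\infty$, and it equals $z+c_0+o(1)$ as $z\to+\infty$, for a constant $c_0$.

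Consider a sequence of real nonzero solutions $w$. We call it \emph{left-recessive} if suitable multiples of $w(z)$ tend to $K_0(e^{-z})$ in $C^1_{loc}$. We call it \emph{right-recessive} if this holds for $w(\ell-z)$. Let
\[
w_0=A_1\cos\nu z+A_2\,\nu^{-1}\sin\nu z
\]
have the same Cauchy data as $w$ at $\ell/2$, and normalize $A_1^2+A_2^2=1$. Then
\[
w(z)=w_0(z)+\int_z^{\ell/2}\frac{\sin\nu(z'-z)}\nu\,\mathcal U(z')w(z')\,dz' .
\]
Gr\"onwall's lemma gives $|w|\leq C(1+z)$ on $[0,\ell/2]$. By dominated convergence, along any subsequence where $(A_1,A_2)$ has a limit $(A_1^*,A_2^*)$, $w$ tends to the solution of the limit equation that is asymptotic to $A_1^*+A_2^*z$. Consequently:
\begin{itemize}
\item $w$ is left-recessive if and only if $w_0$ is proportional to $\sin\nu(z+c_0+o(1))$;
\item $w$ is right-recessive if and only if $w_0$ is proportional to $\sin\nu(\ell-z+c_0+o(1))$.
\end{itemize}
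The solution that is regular at $y=0$ is left-recessive. Indeed, for $z\leq-1$ the bracket of \eqref{imag} eventually exceeds $1+\nu^2$. So $|F|$ and $|w|$ are nondecreasing there, and every normalized limit is bounded at $-\infty$.

\emph{Comparison of the two wells.} All this applies to the radial parameters too. The radial eigenfunction is regular, hence left-recessive. It is also right-recessive: for $z\geq\tilde\ell$ the function $|w|$ is convex and square integrable, hence nonincreasing. It follows that $\tilde\nu(\tilde\ell+2c_0)\in\pi\ZZ+o(\nu)$. By \eqref{close},
\[
\nu(\ell+2c_0)\in\pi\ZZ+o(\nu).
\]
So the left-recessive sequence defined by $G$ is also right-recessive.

\emph{Return to the real axis.} With $\sigma=bs$, equation \eqref{E} reads
\[
\frac1\sigma\big(\sigma(\sigma^2-b^2)F'\big)'+\Big[\frac{b^2\omega^2}{\sigma^2-b^2}+\frac{b^2m^2}{\sigma^2}+\sigma^2+1+\nu^2\Big]F=0 .
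\]
Since $b$, $bN$ and $\nu$ tend to $0$, it converges on $\sigma\neq0$ to the Bessel equation of order zero for $\sigma F$. Its normal form is $v''+(1+O(\sigma^{-2}))v=0$, uniformly on $\sigma\geq1$. Hence $f/b$ and $\bar f/b$ tend to nonzero multiples of $\sigma^{-1}H_0^{(1)}(\sigma)$ and $\sigma^{-1}H_0^{(2)}(\sigma)$.

The point $\ell-z$ of the well corresponds to $\sigma=ie^{-z}+o(1)$. Right-recessiveness thus says that multiples of $G$ tend to $\sigma^{-1}K_0(-i\sigma)$ near $\sigma=i$ on the imaginary axis. The convergence propagates along the unit circle to $\sigma=1$. Since $K_0(-i\sigma)$ is a multiple of $H_0^{(1)}(\sigma)$, we conclude that $\beta/\alpha\to0$.
\end{proof}

We finish with the high frequencies.

\begin{Proposition}\label{high}
Let $a\neq0$. Fix a massive sector and $\omega\neq0$, and let $1+\nu_j^2$ be the eigenvalues of $L(\omega)$ in increasing order. As $j\to\infty$ we have $\nu_{j+1}-\nu_j\to0$ and
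\[
|\Im(\alpha\beta)|=e^{-\pi\nu_j}\big(|\sin(2\nu_j\log|a|)|+o(1)\big).
\]
\end{Proposition}

\begin{proof}
Fix $m$, $\omega\neq0$ and $b>0$, and first let $\nu\to\infty$ continuously. Write $\alpha=|\alpha|e^{i(\Theta+\pi/4)}$ with $\Theta$ continuous. By \eqref{TQ},
\begin{equation}\label{Tab}
T\alpha\beta=|\alpha|^2\big((-1)^m+e^{2i\Theta}\big).
\end{equation}
We claim that, for a suitable branch of $\Theta$,
\begin{equation}\label{claim}
|\alpha|\to1,\qquad|T|=e^{\pi\nu}(1+o(1)),\qquad\Theta=\nu\log\frac{4\nu}{eb}+o(1).
\end{equation}
On the segment $\tau=1+i\gamma$, $0\leq\gamma\leq\pi$, equation \eqref{Q} is $\partial_\gamma^2w=(\nu^2+O(1))w$. Its transfer matrix has trace $-T$, and the Volterra equation gives the second assertion.

Next we compute $w_f$ at $\tau=1$. We have $\int_1^\infty Q^{-1/2}=O(\nu^{-1}\log\nu)$. So $\varepsilon\to0$ in \eqref{LG}. For the same reason we may replace $Q$ in $\Psi$ by $\nu^2+\rho^2$, where $\rho=be^\tau/2$, with an error $o(1)$. The corresponding primitive is $\sqrt{\nu^2+\rho^2}-\nu\operatorname{arsinh}(\nu/\rho)$. Thus, at $\tau=1$,
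\[
w_f=(2\nu)^{-1/2}e^{i\nu-i\nu\log(4\nu/(eb))}(1+o(1)),\qquad w_f'=i\nu w_f(1+o(1)).
\]

To compute $G_+$, put $s=\sin\theta$ and $v=(\sin\theta\cos\theta)^{1/2}G$. On the segment from $\pi/4$ to $\pi/2+i$ we have $v''=(\nu^2+O(1))v$. If $\nu^2\geq2\omega^2$, then $G$ is positive and nondecreasing for $0<\theta\leq\pi/4$. Hence $v(\pi/4)>0$ and $v'(\pi/4)\geq0$. Since $\Re\theta$ increases along the segment, the Volterra equation shows that at its end both $v$ and $v'/\nu$ equal $C_\nu e^{\nu\theta}(1+o(1))$, with $C_\nu>0$.

The image of the segment lies in $\Im s\geq0$. At $\theta=\pi/2+i\tau$ we have $s=\cosh\tau$ and $\cos\theta=e^{-i\pi/2}\sinh\tau$. So the solution of \eqref{Q} that corresponds to $G_+$ satisfies, at $\tau=1$,
\[
w=C_\nu'e^{i\pi/4+i\nu}(1+o(1)),\qquad w'=i\nu w(1+o(1)),\qquad C_\nu'>0 .
\]
Comparison with $w_f$ gives $\beta/\alpha\to0$ and completes the proof of \eqref{claim}.

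We apply this to the radial parameters \eqref{dual}. On the imaginary half-line $f$ decays, and any independent solution grows exponentially in $|s|$. Hence $1+\nu^2$ is an eigenvalue if and only if $\tilde\beta=0$. For large $\nu$, by \eqref{Tab}, this means $e^{2i\tilde\Theta}=(-1)^{n+1}$. Since $\tilde\nu=\nu+O(1/\nu)$ and $b=|a|\kappa$, we have
\[
\tilde\Theta=\nu\log\frac{4\nu}{e\kappa}+o(1)=\Theta+\nu\log|a|+o(1).
\]
The increment of the continuous function $\tilde\Theta$ over an interval of fixed length tends to infinity. So $\nu_{j+1}-\nu_j\to0$. At an eigenvalue we get $|\sin2\Theta|=|\sin(2\nu_j\log|a|)|+o(1)$, and we conclude with \eqref{Tab} and \eqref{claim}.
\end{proof}

\section{Classical and Quantum Scattering}

Let $u(s)$ be the restriction of a solution to a level set of $s$ in $\MM_{out}$. We say that $(u^+_{out},u^-_{out})\in\hh^2$ are \emph{outgoing amplitudes} of $u$ if
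\begin{equation}\label{amp}
\left\||f_0(s)|^{-1}\left(u(s)-f_0(s)u_{out}^+-\overline{f_0(s)}\,u_{out}^-\right)\right\|_\hh\longrightarrow0,\qquad s\to\infty .
\end{equation}
The difference is formed in $\hh_-$, sector by sector. The \emph{incoming amplitudes} are defined in the same way in $\MM_{in}$. There $f_0$ and $\bar f_0$ are exchanged, because $s$ decreases with time. The wave operators are
\[
\Omega_{in(out)}:u\longmapsto\big(u^+_{in(out)},u^-_{in(out)}\big).
\]
For $b>0$ the phase $bs=\kappa|a|s$ is, to leading order, the effective mass times the proper time. So the index $\pm$ is the usual sign of the frequency.

To state the massless result, we put
\[
c_{ev}=\frac{c_++(-1)^mc_-}{\sqrt2},\qquad c_{odd}=\frac{c_+-(-1)^mc_-}{\sqrt2}.
\]
By \eqref{table}, these represent the even and the odd part of $u$ under the antipodal map of $dS^3$.

\begin{Theorem}\label{classical}
Let $|a|<1$ and $M\geq0$. The amplitudes of a solution $u\in\XX$ are unique when they exist.
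\begin{enumerate}
\item Every $u\in\XX_\perp$ has incoming and outgoing amplitudes, and $\Omega_{in}$ and $\Omega_{out}$ are isomorphisms from $\XX_\perp$ onto $\hh_\perp^2$.
\item A solution $u\in\XX_0$ has incoming amplitudes, or equivalently outgoing amplitudes, if and only if
\begin{equation}\label{star}
\|u\|_*^2:=\Big\|\Big(\tanh\frac{\pi\nu}2\Big)^{1/2}c_{ev}\Big\|^2+\Big\|\Big(\coth\frac{\pi\nu}2\Big)^{1/2}c_{odd}\Big\|^2<\infty .
\end{equation}
These solutions are dense in $\XX_0$. The wave operators extend to unitary operators from their completion for $\|\cdot\|_*$ onto $\hh_0^2$. If $M=0$, neither these operators nor their inverses are bounded for the norm of $\XX_0$.
\item The scattering operator $S=\Omega_{out}\Omega_{in}^{-1}$ is a bounded automorphism of $\hh^2$ that preserves $\|u^+\|^2-\|u^-\|^2$. It is given by
\begin{equation}\label{S}
S=\begin{pmatrix}\alpha_S&\beta_S\\\bar\beta_S&\bar\alpha_S\end{pmatrix},\qquad\alpha_S=\alpha^2-\bar\beta^2,\qquad\beta_S=-2i\Im(\alpha\beta).
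\end{equation}
In every sector with $b=0$ we have $\beta_S=0$ and $|\alpha_S|=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{jost}, \eqref{b0} and Proposition \ref{uniform}, in each sector we have $|G_+(s)|\leq C_{n,m}\max(1,1/\nu)$ for $s\geq2$. So $G_+(s)$ is uniformly bounded and strongly continuous from $\hh$ to $\hh_-$. In the region $s>2$, formula \eqref{rep} therefore extends by density to all $u\in\XX$. By \eqref{table} and \eqref{ab}, it reads
\[
u(s)=fu^+_{out}+\bar fu^-_{out}\ \text{ in }\MM_{out},\qquad u(s)=\bar fu^+_{in}+fu^-_{in}\ \text{ in }\MM_{in},
\]
where, mode by mode,
\begin{equation}\label{Om}
\begin{pmatrix}u^+_{out}\\u^-_{out}\end{pmatrix}=\begin{pmatrix}\alpha&\bar\beta\\\beta&\bar\alpha\end{pmatrix}c,\qquad
\begin{pmatrix}u^+_{in}\\u^-_{in}\end{pmatrix}=\begin{pmatrix}\bar\alpha&\beta\\\bar\beta&\alpha\end{pmatrix}c .
\end{equation}
If these vectors belong to $\hh^2$, then Lemma \ref{jost} and dominated convergence give \eqref{amp}.

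Conversely, suppose that $u$ has amplitudes. Project on one sector and on $\{\nu\geq\delta\}$, where the matrices in \eqref{Om} are bounded. The differences $h^\pm$ between the amplitudes and \eqref{Om} satisfy $h^++(\bar f_0/f_0)^{\pm1}h^-\to0$. Averaging in $s$ if $b>0$, or in $\log s$ if $b=0$, gives $h^+=0$, and then $h^-=0$. So the amplitudes are unique, and they exist exactly when \eqref{Om} defines an element of $\hh^2$.

The matrices in \eqref{Om} have determinant $1$. Assertion (1) thus follows from Propositions \ref{norm} and \ref{uniform}.

If $b=0$, then \eqref{b0} gives
\[
|\alpha|^2+|\beta|^2=\coth\pi\nu,\qquad2\alpha\beta=\frac{(-1)^{m+1}}{\sinh\pi\nu}.
\]
Hence both vectors in \eqref{Om} have the squared norm \eqref{star}. The domain and the range contain all the vectors with spectral support in some $\{\nu\geq\delta\}$, so they are dense. The point $0$ lies in the spectrum of $\nu$ on $\hh_0$, which gives the unboundedness. This proves (2).

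Multiplying the matrices gives \eqref{S}, with $|\alpha_S|^2-|\beta_S|^2=1$. If $b=0$, then $\alpha\beta$ is real and $\beta_S=0$. The other modes are massive, and on them the entries are bounded by Proposition \ref{uniform}.
\end{proof}

We turn to the quantum field. Complex conjugation on $\hh$ changes the signs of $n,m,\omega$, and $\alpha,\beta,f_0$ are even under this change. So the real fields are those with $u^-=\overline{u^+}$. By \eqref{charge} and \eqref{Om}, the maps $u\mapsto u^+_{in(out)}$ carry the Klein--Gordon symplectic form to a fixed multiple of $\Im\langle\cdot,\cdot\rangle_\hh$. They define the incoming and outgoing Fock representations, and $S$ acts on $\hh$ as the symplectic map
\[
h\longmapsto\alpha_Sh+\beta_S\bar h .
\]
In the incoming vacuum, the mean number of outgoing particles in a normalized state $h$ is $\langle|\beta_S|^2h,h\rangle$. Shale's theorem \cite{Sh} states that a bounded symplectic automorphism is unitarily implementable on the Fock space if and only if its antilinear part is Hilbert--Schmidt.

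\begin{Theorem}\label{quantum}
Let $|a|<1$ and $M\geq0$. The scattering operator is unitarily implementable on the Fock space over $\hh$ if and only if $a=0$. More precisely:
\begin{enumerate}
\item On $\hh$ if $a=0$, and on $\hh_0$ for every $a$, $S$ is implemented by a unitary operator that fixes the vacuum.
\item If $a\neq0$, then in every massive sector and for every $\omega\neq0$, infinitely many radial modes have $\beta_S\neq0$, and
\begin{equation}\label{spectrum}
|\beta_S|^2=4e^{-2\pi\nu_j}\left[\sin^2(2\nu_j\log|a|)+o(1)\right],\qquad j\to\infty .
\end{equation}
\item If $a\neq0$ and $M>0$, the number of particles created per unit of $\eta$,
\[
\frac1{2\pi}\sum_{n,m,j}\int_\RR|\beta_S|^2\,d\omega,
\]
is positive and finite.
\end{enumerate}
\end{Theorem}

\begin{proof}
In case (1) we have $b=0$. So $S$ is the unitary operator $\alpha_S$, and its second quantization implements it.

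Formula \eqref{spectrum} follows from \eqref{S} and Proposition \ref{high}. Since $\nu_j\to\infty$, $\nu_{j+1}-\nu_j\to0$ and $\log|a|\neq0$, the squared sine has upper limit $1$. This proves (2).

In particular $\beta_S$ is a nonzero operator when $a\neq0$. It commutes with the translations in $\eta$, which tend weakly to zero. So it is not compact, and $S$ is not implementable by Shale's theorem.

For (3), Propositions \ref{hill} and \ref{uniform} give $|\beta_S|\leq Ce^{-\nu}$. By \eqref{kb} and \eqref{gap}, we have $\nu_j^2\geq c(1+|n|+|m|+|\omega|)$. In Liouville normal form, $L(\omega)-1$ dominates the radial harmonic oscillator $-\partial_x^2-(4x^2)^{-1}+M^2x^2$. The min-max principle gives $\nu_j^2\geq2M(2j+1)$ for $j\geq0$. Hence the sum converges, and it is positive by (2).
\end{proof}

The envelope $4e^{-2\pi\nu}$ in \eqref{spectrum} is the same for all $a\neq0$, however small. Its exponential rate is that of the De Sitter temperature $1/(2\pi)$.

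\section{The Witten Bubble and the Hawking Wormhole}

On the two space-times of \cite{B}, the profile $v$ of a field solves
\begin{equation}\label{prof}
\partial_t^2v+\nu^2v-\cosh^{-2}t\,\Delta_{S^2}v=0 .
\end{equation}
On the Witten bubble $v=\cosh t\,u$, and $\nu$ is our operator for $a=0$. On the wormhole $v=\cosh t\cosh x\,u$, and $\nu^2=-\partial_x^2+M^2\cosh^2x$ on $L^2(\RR)$. The wave operators of \cite{B} compare $v$, as $t\to\mp\infty$, with free solutions
\[
v_{in(out)}=e^{i\nu t}w^+_{in(out)}+e^{-i\nu t}w^-_{in(out)} .
\]
The one-particle norm of such a solution is given by $2\|\nu^{1/2}w^+\|^2+2\|\nu^{1/2}w^-\|^2$.

For $a=0$ these operators agree with ours. It suffices to take a field with finitely many harmonics and with $\nu$ in a compact subset of $(0,\infty)$. On a level set of $s$ in $\MM_{out}$ we have $su=\sin\vartheta\,v$ and $\sin\vartheta\leq C/\cosh\eta$. As $s\to\infty$, $\cos\vartheta\to\tanh\eta$ and $e^t/(2s\cosh\eta)\to1$. Dominated convergence gives
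\[
u^\pm_{out}=(2\nu)^{1/2}\,\frac{(2\cosh\eta)^{\pm i\nu}}{\cosh\eta}\;w^\pm_{out}\Big|_{\cos\vartheta=\tanh\eta}.
\]
The incoming formula has $\mp i\nu$ and $-\tanh\eta$. The area element of $S^2$ is $\cosh^{-2}\eta\,d\eta\,d\varphi$, so these identifications are unitary and respect the sign of the frequency. Theorems \ref{classical} and \ref{quantum} thus contain the scattering results of \cite{B} for the Witten bubble. In this case \eqref{star} holds for the massless part of all data in $C_0^\infty(\Sigma)$, because \eqref{hardy} gives $\|\nu^{-1}h\|\leq\|\cosh x\,h\|$.

The following elementary statement covers the wormhole as well. It is an exact form of the two-sided estimates in \cite[Lemma 6.2]{B}. On the spherical harmonics of degree $l$, let $d$ act as $d_l(\nu)$, where
\[
d_0=\nu,\qquad d_l=\frac{l^2+\nu^2}{d_{l-1}} .
\]

\begin{Proposition}
Let $M\geq0$. On the Witten bubble and on the Hawking wormhole, the wave operators of \eqref{prof} extend to unitary operators from the completion of the data for
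\[
\|d^{1/2}v(0)\|^2+\|d^{-1/2}\partial_tv(0)\|^2
\]
onto the whole space of free solutions with finite one-particle norm. The scattering operator multiplies $w^\pm_{in}$ by $\prod_{j=1}^l\big(\frac{i\nu-j}{i\nu+j}\big)^{\pm1}$. It is unitarily implementable and fixes the vacuum.
\end{Proposition}

\begin{proof}
Put $y_0=e^{i\nu t}$ and $y_l=(i\nu+l)^{-1}(\partial_t-l\tanh t)y_{l-1}$. This Darboux recursion gives solutions of
\[
y_l''+\big(\nu^2+l(l+1)\cosh^{-2}t\big)y_l=0 .
\]
We have $y_l\sim e^{i\nu t}$ at $-\infty$, and at $+\infty$ this exponential is multiplied by the stated product. By induction $y_l'(0)=id_ly_l(0)$, so the Wronskian gives $d_l|y_l(0)|^2=\nu$. For $v=w^+y_l+w^-\bar y_l$ we obtain
\[
d_l|v(0)|^2+d_l^{-1}|v'(0)|^2=2\nu\big(|w^+|^2+|w^-|^2\big).
\]
Since $\nu$ is injective, the spectral theorem concludes the proof.
\end{proof}

For fixed $l$ we have $d_l\simeq\nu^{(-1)^l}$ as $\nu\to0$. This explains why the cut-off of \cite{B} can be removed only by changing the norm of the data.

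\section{Conclusion and open issues}

The Klein--Gordon field has a complete scattering theory on each five-dimensional Kerr bubble, for every mass and without infrared cut-off. The absence of particle creation found in \cite{B} persists for the fields of zero effective mass. For the other fields it holds only on the Witten bubble.

We have not studied the Hadamard property of the asymptotic vacua, and the Killing horizon deserves attention in this respect. Nor have we treated the Kerr bubbles of other dimensions \cite{AFHS}. The correspondence \eqref{dual} between the radial and the temporal equations uses the form of the five-dimensional metric, and it would be interesting to know what replaces it there.

\end{document}
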